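\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{times}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Zp{\mathbb{Z}_{(p)}}
\def\F{\mathbb{F}_{p}}
\def\EE{\mathbb{E}}
\def\Sph{\mathbb{S}}
\def\HH{\mathrm{H}}
\def\LL{\mathcal{L}}
\def\Ext{\mathrm{Ext}}
\def\Tor{\mathrm{Tor}}
\def\Tot{\mathrm{Tot}}
\def\gr{\mathrm{gr}}

\begin{document}
\title{On $C_p$-actions on exotic spheres of order $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. Schultz asked whether every exotic sphere carries a nontrivial smooth action of the cyclic group $C_p$. We prove this for every exotic sphere of order $p$ whose dimension lies between $2p^v-1$ and $2(p-2)p^v+2p^{v-2}$ for some $v\geq 1$. For $p\geq 5$, we also prove it in all dimensions when the Pontryagin--Thom invariant is a product of two classes of positive degree, one of which has order $p$. The main tool is a form of James periodicity with Moore spectrum coefficients, whose period is linear in the dimension.
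\end{abstract}

\tableofcontents

\section*{Introduction}
In \cite{HH68}, W.-C. Hsiang and W.-Y. Hsiang asked whether every exotic sphere carries an effective smooth action of the circle. Schultz \cite{Sch85} asked the weaker question in which the circle is replaced by a cyclic group $C_p$ of prime order; see also \cite{Qui22}. Both questions are open \cite{KQW26}. We study the second one for odd $p$.

For $n\geq 5$, let $\Theta_n$ be the group of homotopy $n$-spheres, and let
$$PT_p:\Theta_n\rightarrow (\mathrm{coker}\, J_n)_{(p)}$$
be the $p$-local Pontryagin--Thom invariant \cite{KM63}. We write $[x]$ for the image in the target of an element $x\in\pi_n(S^0)_{(p)}$. A sphere divisible by $p$ in $\Theta_n$ has a $C_p$-action, obtained by connected sum along a free orbit of a linear action \cite{Lee68}. Among spheres of prime order, only those of order $p$ are therefore at issue.

The strongest results so far are those of Kuhn, Quigley and Wang \cite{KQW26}. They construct actions on all exotic spheres of dimension less than $2p^3-2p^2+2p-5$ when $p\geq 5$. In higher dimensions they treat classes of a specified form, such as multiples of $\alpha_1$, the elements $\beta_t$, certain Mahowald invariants, and all sufficiently late members of a $v_h$-periodic family. Our first theorem needs no information about a sphere except its order and its dimension.

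\begin{Theorem}\label{main}
Let $p$ be an odd prime, let $v\geq 1$, and suppose that
$$2p^v-1\leq n\leq 2(p-2)p^v+2p^{v-2}.$$
Then every homotopy $n$-sphere of order $p$ admits a nontrivial smooth $C_p$-action. If $2p^v$ divides $n+1$, the action can be chosen to be free.
\end{Theorem}
\noindent
Such a sphere consequently admits a nontrivial smooth $C_\ell$-action for every prime $\ell$. The dimensions in Theorem \ref{main} form a set of lower density greater than $(p-3)/(p-1)$. Our second theorem applies in every dimension. Put
$$c_p=1-\frac{2}{p}+\frac{1}{p^3}.$$

\begin{Theorem}\label{criterion}
Let $p$ be an odd prime, $n\geq 5$ and $r\geq 1$. Suppose that $x\in\pi_n(S^0)_{(p)}$ is a composite of $p$-local stable maps
$$S^n\xrightarrow{\ y\ }\Sigma^\infty Y\xrightarrow{\ g\ }S^0,$$
where $Y$ is a connected finite pointed CW complex, $p^ry=0$, and $p^{r-1}\dim Y\leq c_p\,n$. Then every $\Sigma\in\Theta_n$ with $PT_p(\Sigma)=[x]$ admits a nontrivial smooth $C_p$-action.
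\end{Theorem}
\noindent
Section 1.3.2 of \cite{KQW26} suggests that an action should exist whenever $x$ is decomposable. Theorem \ref{criterion} confirms this when one factor has order $p$.

\begin{Corollary}\label{products}
Let $p\geq 5$. Suppose that $x$ is a sum of products $\alpha\beta$ of elements of positive degree, and that in each product one of the two factors has order $p$. Then every homotopy sphere $\Sigma$ with $PT_p(\Sigma)=[x]$ admits a nontrivial smooth $C_p$-action.
\end{Corollary}
\noindent
These results do not answer Schultz's question in full. Except where Theorem \ref{criterion} applies, we do not treat spheres of order $p$ in the dimensions between the intervals of Theorem \ref{main}, nor spheres of order $p^r$ with $r\geq 2$.

The plan of the proof is that of Theorem G of \cite{KQW26}. One lifts $x$ to $BC_p$ by the Kahn--Priddy theorem, moves the lift to a stunted lens spectrum by James periodicity, and realises the result by an action. The codimension of the fixed set is then a multiple of the James period, so the period has to be smaller than $n$. On the $a$-skeleton of $BC_p$ the period is $p^{\lfloor a/(2p-2)\rfloor}$ \cite{KMT66}, which limits the method to $a=O(\log n)$. We show that the period becomes linear in $a$ if one uses Moore spectrum coefficients. For $i\geq 0$, put
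$$D(i)=2c_p\,p^{i+2}=2(p-2)p^{i+1}+2p^{i-1}.$$
An \emph{$S/p^r$-orientation} of a virtual bundle $\xi$ of rank zero will mean a section of the parametrised spectrum $S^\xi\wedge S/p^r$ that generates $\pi_0$ of each fibre.

\begin{Theorem}\label{period}
Let $p$ be an odd prime, $i\geq 0$ and $r\geq 1$. Let $\xi$ be a virtual complex vector bundle of rank zero on a connected finite CW complex $X$ with $\dim X\leq D(i)+2$. If $w$ is a positive multiple of $p^{i+r}$, then $w\xi$ has an $S/p^r$-orientation.
\end{Theorem}
\noindent
For $r=1$, the range is optimal up to a factor of at most $(p-1)/(p-2)$; see Remark \ref{sharp}. The proof uses the free $\EE_2$-algebra on one generator, whose weight summands underlie the infinite families of Mahowald \cite{Mah77} and R.~Cohen \cite{Coh81}. The new observation is that certain truncations of its bar construction have only two cells.

\medskip\noindent
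\textbf{Convention.} From now on $p$ is odd, $q=2p-2$, and spectra are $p$-local. We write $S/p^r$ for the Moore spectrum, $\iota:S^0\rightarrow S/p^r$ for its bottom cell, and $\nu_p$ for the $p$-adic valuation. Limits, colimits and algebras are understood in the $\infty$-categorical sense.

\section{Background and tools}
\subsection{The twisted transfers}
Let $\lambda$ be the standard complex character of $C_p$. Give $L=BC_p$ its usual CW structure, with one cell in each dimension. We denote its $a$-skeleton by $L^a$, and the preimage of $L^a$ in $EC_p$ by $E^a$.

For a spectrum $Z$ with a $C_p$-action there is a transfer $Z_{hC_p}\rightarrow Z$, natural in $Z$. For $k\geq 0$ we obtain the \emph{twisted transfer}
$$t_k:N_k=(S^{2k-k\lambda})_{hC_p}\longrightarrow S^0.$$
Thus $N_0=\Sigma^\infty L_+$, and $\Sigma^{-2k}N_k$ is the stunted lens spectrum $L_{-2k}^\infty$.

\begin{Theorem}[\cite{KP78}]\label{KP}
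If $Y$ is a connected finite pointed CW complex, every map $\Sigma^\infty Y\rightarrow S^0$ factors through $t_0$.
\end{Theorem}
\noindent
The link with group actions is the following realisation theorem.

\begin{Theorem}[\cite{KQW26}, Theorem B]\label{KQW}
Let $V$ be a real representation of $C_p$ of dimension $n$ with $4<2\dim V^{C_p}<n-1$. Suppose that $x\in\pi_n(S^0)$ underlies a $C_p$-equivariant stable map $S^V\rightarrow S^0$. Then every $\Sigma\in\Theta_n$ with $PT_p(\Sigma)=[x]$ has a smooth $C_p$-action for which it is equivariantly homeomorphic to $S^V$.
\end{Theorem}

\subsection{The Adams--Novikov filtration}
Following \cite{GIKR22}, up to reindexing, define
$$\Sph^{(j)}=\Tot\big(\tau_{\geq jq}MU^{\wedge(\bullet+1)}\big),\qquad j\in\Z.$$
The Whitehead tower is a lax symmetric monoidal functor, so the $\Sph^{(j)}$ form a filtered commutative ring spectrum. We have $\Sph^{(j)}=S^0$ for $j\leq 0$.

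\begin{Lemma}[Vanishing line]\label{vanishing}
We have $\Sph^{(0)}/\Sph^{(1)}\simeq H\Zp$. Moreover, $\pi_e\Sph^{(j)}=0$ for $e<j(q-2/p)-1$.
\end{Lemma}
\begin{proof}
The Bousfield--Kan spectral sequence for $\Sph^{(j)}$ has as its second page the part of the Adams--Novikov groups $\Ext^{s,t}$ with $t\geq jq$. By the algebraic Novikov and May spectral sequences (\cite{Rav86}, Sections 4.4 and 3.2), an associated graded of $\Ext^{*,*}$ is a subquotient of
$$\F[v_0,v_1,\ldots]\otimes E(h_{a,l})\otimes \F[b_{a,l}],\qquad a\geq 1,\ l\geq 0.$$
The bidegrees $(s,t)$ are $(0,2p^a-2)$ for $v_a$, $(1,2(p^a-1)p^l)$ for $h_{a,l}$, and $(2,2(p^a-1)p^{l+1})$ for $b_{a,l}$. The only nonzero group with $t<q$ is therefore $\Ext^{0,0}=\Zp$, which gives the first assertion.

All generators except the exterior class $h_{1,0}$ satisfy $s\leq 2t/(pq)$. Hence $\Ext^{s,t}\neq 0$ implies $s\leq 2t/(pq)+1$. If also $t\geq jq$, this gives $t-s\geq j(q-2/p)-1$. Each stem contains only finitely many nonzero groups, so the spectral sequence converges completely, and the second assertion follows.
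\end{proof}

\subsection{A filtered bar construction}
Let $\mathcal{D}$ be the category of $\N$-graded, decreasingly $\Z$-filtered spectra, with the Day convolution product. The grading is called the \emph{weight}. An object $A$ consists of spectra $F^jA_w$ and maps $F^{j+1}A_w\rightarrow F^jA_w$, whose cofibres we denote by $\gr^jA_w$. On objects with $\gr^j=0$ for all $j<0$, the functor $\gr^0$ is symmetric monoidal and preserves colimits. Let $S^e(w,j)$ be the object equal to $S^e$ in weight $w$ and filtrations at most $j$, and to zero elsewhere. It corepresents $\pi_eF^jA_w$, and $\mathbf{1}=S^0(0,0)$ is the unit.

Let $P$ and $P'$ be the free $\EE_2$-algebras in $\mathcal{D}$ on $S^{-1}(1,1)$ and $S^{-1}(1,0)$, respectively. The maps $S^{-1}(1,1)\leftarrow S^{-1}(1,0)\rightarrow 0$ induce maps $P\leftarrow P'\rightarrow\mathbf{1}$, and we put
$$Q=P\wedge_{P'}\mathbf{1}.$$
An $\EE_2$-algebra is an associative algebra in $\EE_1$-algebras (\cite{Lur17}, Theorem 5.1.2.2). The bar construction defining $Q$ can therefore be formed in $\EE_1$-algebras, and $Q$ is an $\EE_1$-algebra.

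Let $R$ be the free graded $\EE_2$-algebra on $S^{-1}$ in weight $1$. Then $F^jP$ is the ideal $R_{\geq j}$ of weights at least $j$, while $F^jP'$ is $R$ for $j\leq 0$ and zero for $j>0$. Hence $F^jQ=R_{\geq j}\wedge_RS^0$. For $w,m\geq 0$, define
$$T(w,m)=F^0Q_w/F^{m+1}Q_w=\big((R/R_{>m})\wedge_RS^0\big)_w.$$
This is a finite spectrum, because each weight of $R$ is finite and the bar construction has finite length in each weight.

The bar construction of a free $\EE_2$-algebra is the free $\EE_1$-algebra on the suspended generator (\cite{Lur17}, Section 5.2.2). So $\gr^0Q=S^0\wedge_RS^0$ is the free $\EE_1$-algebra on a class $u$ of degree $0$ and weight $1$. The class $u^w$ identifies $T(w,0)$ with $S^0$, and we obtain a projection
$$\pi:T(w,m)\rightarrow T(w,0)=S^0.$$

\begin{Lemma}\label{universal}
Let $A$ be an $\EE_2$-algebra in $\mathcal{D}$ with $\gr^jA=0$ for $j<0$, and let $U\in\pi_0\gr^0A_1$. For all $w,m\geq 0$ there is a commutative square
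$$\xymatrix{T(w,m)\ar[r]\ar[d]_{\pi}&F^0A_w/F^{m+1}A_w\ar[d]\\ S^0\ar[r]^-{U^w}&\gr^0A_w.}$$
\end{Lemma}
\begin{proof}
A map $S^0\rightarrow\gr^0A_1$ amounts to a map $S^{-1}\rightarrow F^1A_1$ together with a nullhomotopy of its composite to $F^0A_1$. So $U$ determines the square on the left below, and hence the square of $\EE_2$-algebras on the right.
$$\xymatrix{S^{-1}(1,0)\ar[r]\ar[d]&S^{-1}(1,1)\ar[d]&&P'\ar[r]\ar[d]&P\ar[d]\\ 0\ar[r]&A&&\mathbf{1}\ar[r]&A}$$
Taking bar constructions gives a map of $\EE_1$-algebras $Q\rightarrow A\wedge_AA=A$. In weight $1$, this is the map out of the pushout determined by the left square. On $\gr^0$ it therefore sends $u$ to $U$, and so $u^w$ to $U^w$. The required square is obtained by passing to quotients of the filtrations.
\end{proof}

\section{The image of the twisted transfers}
We will apply Lemma \ref{universal} with $U$ an ordinary Thom class. First we show that, for suitable $w$ and $m$, the only obstruction to splitting $\pi$ is a power of $p$, which disappears after smashing with a Moore spectrum. This gives an orientation modulo $\Sph^{(m+1)}$, and Lemma \ref{vanishing} removes the remaining obstructions. We then use the orientation to pass from $t_0$ to $t_k$.

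\subsection{The algebraic calculation}
Let $\Lambda$ be $\Zp$ or $\F$. Let $\Gamma$ be the divided power algebra over $\Lambda$. It has a basis $e_0,e_1,\ldots$, with $e_j$ of weight $j$ and
$$e_je_l=\binom{j+l}{j}e_{j+l}.$$
Let $I_b\subset\Gamma$ be the ideal spanned by the $e_j$ with $j\geq b$.

\begin{Lemma}\label{koszul}
For $0\leq m\leq w$ there are isomorphisms
$$\HH^{-s}(T(w,m);\Lambda)\cong\Tor_s^{\Gamma}(\Lambda,I_{w-m})_w,$$
under which $\pi^*(1)$ corresponds to the class of $e_w$, up to a unit.
\end{Lemma}
\begin{proof}
Model $H\Lambda\wedge R$ by an augmented, weight-graded dg algebra $\mathbf{R}$ that is free over $\Lambda$ and has $\mathbf{R}_0=\Lambda$. The homology of its bar construction $B\mathbf{R}$ is $C=\Lambda[u]$, concentrated in degree $0$. Since $R$ is an $\EE_2$-algebra, $C$ is a bialgebra, and $u$ is primitive for weight reasons. So the weightwise dual of $C$ is $\Gamma$.

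The weightwise dual $(B\mathbf{R})^\vee$ is a dg algebra with homology $\Gamma$ in degree $0$, so it is quasi-isomorphic to $\Gamma$. In each weight all the complexes involved are perfect, and only finitely many tensor powers contribute. Writing $\Omega$ for the cobar construction, we therefore have quasi-isomorphisms of weight-graded dg algebras
$$\mathbf{R}\simeq\Omega B\mathbf{R}\simeq\big(B((B\mathbf{R})^\vee)\big)^\vee\simeq(B\Gamma)^\vee=\Omega C.$$
Weight truncations and derived tensor products are invariant under these quasi-isomorphisms.

The twisted tensor product $\Omega C\otimes C$ is a semifree resolution of $\Lambda$ over $\Omega C$. The chains on $T(w,m)$ are thus given by its quotient
$$\bigoplus_{j\leq m}(\Omega C)_j\otimes u^{w-j}$$
in weight $w$. This is dual to the weight $w$ part of the normalised bar complex $B(\Lambda,\Gamma,I_{w-m})$. The map $\pi$ is the projection to the summand $j=0$, which is dual to the inclusion of $e_w$.
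\end{proof}

\begin{Proposition}\label{tor}
Let $i\geq 0$ and $m=(p-1)p^i$, and let $w$ be a positive multiple of $p^{i+1}$.
\begin{itemize}
\item[(i)] For $\Lambda=\F$, the group $\Tor_s^\Gamma(\Lambda,I_{w-m})_w$ is $\F$ if $s=0$ or $s=1$, and is zero otherwise.
\item[(ii)] For $\Lambda=\Zp$, the group $\Tor_0^\Gamma(\Lambda,I_{w-m})_w$ is cyclic of order $p^{\nu_p(w)-i}$, generated by $e_w$.
\end{itemize}
\end{Proposition}
\begin{proof}
(i) Over $\F$ we have $\Gamma=\bigotimes_{l\geq 0}\F[z_l]/(z_l^p)$, where $z_l=e_{p^l}$. The element $e_j$ is a unit multiple of $\prod z_l^{j_l}$, where the $j_l$ are the base $p$ digits of $j$. Write $\Gamma=\Gamma'\otimes\Gamma''$, with $\Gamma'$ generated by the $z_l$ for $l<i$ and $\Gamma''$ by the $z_l$ for $l\geq i$. As $p^i$ divides $w-m$, we have $I_{w-m}=\Gamma'\otimes I''$, where $I''=I_{w-m}\cap\Gamma''$. Hence
$$\Tor^\Gamma(\F,I_{w-m})\cong\Tor^{\Gamma''}(\F,I'').$$
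In weight $w$, the bar complex for the right side uses only elements of $\Gamma''$ of weight at most $m<p^{i+1}$. These lie in the subalgebra $E=\F[z_i]/(z_i^p)$. So the group to be computed is $\Tor^E(\F,I'')_w$.

Since $w-m=w-p^{i+1}+p^i$, there is a decomposition of $E$-modules
$$I''=E\,z_i\,e_{w-p^{i+1}}\ \oplus\ \bigoplus_{l\geq 0}E\,e_{w+lp^{i+1}}.$$
The summands indexed by $l$ are free, and contribute a single class in weight $w$, with $s=0$. The first summand is $E/(z_i^{p-1})$ on a generator of weight $w-m$. Its minimal resolution has differentials alternately $z_i^{p-1}$ and $z_i$. So its $\Tor_s$ is one-dimensional, of weight $w-m$ for $s=0$, of weight $w$ for $s=1$, and of weight greater than $w$ for $s\geq 2$. This proves (i).

(ii) The group is the quotient of $\Zp e_w$ by the elements $e_je_{w-j}=\binom{w}{j}e_w$ for $1\leq j\leq m$. For these $j$ we have $j<p^{\nu_p(w)}$, so that each factor $(w-l)/l$ in
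$$\binom{w}{j}=\frac{w}{j}\prod_{l=1}^{j-1}\frac{w-l}{l}$$
is a unit in $\Zp$. Thus $\nu_p\binom{w}{j}=\nu_p(w)-\nu_p(j)$. The largest value of $\nu_p(j)$ in this range is $i$.
\end{proof}

\begin{Corollary}\label{moore}
Let $i\geq 0$, $r\geq 1$ and $m=(p-1)p^i$, and let $w$ be a positive multiple of $p^{i+r}$. Then $\iota:S^0\rightarrow S/p^r$ lifts along
$$\pi\wedge 1:T(w,m)\wedge S/p^r\rightarrow S/p^r.$$
\end{Corollary}
\begin{proof}
Put $T=T(w,m)$ and $e=\nu_p(w)-i\geq r$. By Lemma \ref{koszul} and Proposition \ref{tor}(ii), $\HH^0(T;\Zp)=\Z/p^e$, generated by $\pi^*(1)$. By universal coefficients, this group accounts for both mod $p$ classes in Proposition \ref{tor}(i). As $T$ is finite, its other integral cohomology groups vanish.

It follows that the cofibre of $\pi$ has cohomology $\Zp$, concentrated in degree $0$ and mapping onto $p^e\HH^0(S^0;\Zp)$. So there is a cofibre sequence
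$$T\xrightarrow{\ \pi\ }S^0\xrightarrow{\ p^e\ }S^0.$$
Smash it with $S/p^r$ and use $p^e\iota=0$.
\end{proof}

\subsection{The topological periodicity theorem}
\begin{proof}[Proof of Theorem \ref{period}]
Let $\LL=S^\xi$, regarded as a functor from $X$ to spectra. Write $C(X;-)$ for the spectrum of sections, that is, the limit over $X$.

\textbf{Step 1.} We show that the powers $\LL^{\wedge l}$ form a graded $\EE_2$-algebra, by the construction of \cite{Lur15}. Looping $BU(1)\rightarrow BU$ twice and using Bott periodicity gives an $\EE_2$-map $\Z\rightarrow\Omega^\infty ku$ that sends $1$ to $1$. Here $ku$ is not localised. Multiplication by $\xi$ is a map of spectra $ku\rightarrow ku^{X_+}$, and the complex $J$-homomorphism $\Omega^\infty ku\rightarrow\mathrm{Pic}(S^0)$ is an infinite loop map. The composite
$$\Z\rightarrow\Omega^\infty ku\rightarrow\mathrm{Map}(X,\Omega^\infty ku)\rightarrow\mathrm{Map}(X,\mathrm{Pic}(S^0))$$
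is thus an $\EE_2$-monoidal functor sending $l$ to $\LL^{\wedge l}$, as required.

\textbf{Step 2.} The functor $C(X;-)$ is exact and lax symmetric monoidal. Therefore
$$F^jA_l=C(X;\LL^{\wedge l}\wedge\Sph^{(j)})$$
defines an $\EE_2$-algebra $A$ in $\mathcal{D}$ with $\gr^jA=0$ for $j<0$. By Lemma \ref{vanishing}, $\gr^0A_l=C(X;\LL^{\wedge l}\wedge H\Zp)$. Let $U\in\pi_0\gr^0A_1$ be the class given by the complex orientation of $\xi$. Its power $U^w$ generates $\pi_0$ of each fibre.

Put $m=(p-1)p^i$. Smash the square of Lemma \ref{universal} with $S/p^r$ and apply Corollary \ref{moore}. This shows that the mod $p^r$ reduction of $U^w$ lifts to a class in
$$\pi_0C\big(X;\LL^{\wedge w}\wedge(S^0/\Sph^{(m+1)})\wedge S/p^r\big).$$

\textbf{Step 3.} The obstruction to lifting this class to $\pi_0C(X;\LL^{\wedge w}\wedge S/p^r)$ lies in
\begin{equation}\label{obstruction}
\pi_{-1}C\big(X;\LL^{\wedge w}\wedge\Sph^{(m+1)}\wedge S/p^r\big).
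\end{equation}
We have $m(q-2/p)=2(p^3-2p^2+1)p^{i-1}=D(i)$ and $q-2/p-1>1$. By Lemma \ref{vanishing}, the homotopy of $\Sph^{(m+1)}\wedge S/p^r$ vanishes in degrees at most $D(i)+1$. A $d$-cell of $X$ contributes to (\ref{obstruction}) through the homotopy in degree $d-1\leq D(i)+1$. So (\ref{obstruction}) is zero and the lift exists. On each fibre it has the same image in $\pi_0(H\Z/p^r)$ as $U^w$, so it generates $\pi_0(S/p^r)$.
\end{proof}

\begin{Remark}\label{sharp}
If $w\xi$ has an $S/p$-orientation, the mod $p$ Thom class of $-w\xi$ is pulled back from $S/p$. It is then annihilated by all $P^j$ with $j>0$. Take $\xi=1-\lambda$ and $\nu_p(w)=i+1$. On $L^a$, the operation $P^{p^{i+1}}$ is nonzero on this Thom class as soon as $a\geq 2(p-1)p^{i+1}$. Theorem \ref{period} gives an orientation whenever $a\leq 2(p-2)p^{i+1}$. In particular, no improvement of Theorem \ref{period} alone would close the gaps in Theorem \ref{main}.
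\end{Remark}
\noindent
We deduce a Kahn--Priddy theorem for the twisted transfers.

\begin{Theorem}\label{twisted}
Let $i\geq 0$ and $r\geq 1$, and let $k$ be a positive multiple of $p^{i+r}$. Let $Y$ be a connected finite pointed CW complex with $\dim Y\leq D(i)+1$. Let $g:\Sigma^\infty Y\rightarrow S^0$ be a map, and let $y\in\pi_n(\Sigma^\infty Y)$ satisfy $p^ry=0$. Then $g\circ y$ is in the image of $(t_k)_*:\pi_n(N_k)\rightarrow\pi_n(S^0)$.
\end{Theorem}
\begin{proof}
Put $a=\dim Y$. By Theorem \ref{KP} and cellular approximation, there is a map $g':\Sigma^\infty Y\rightarrow\Sigma^\infty L^a_+$ with $t_0\circ g'=g$.

Apply Theorem \ref{period} to $X=L^{a+1}$, $\xi=1-\lambda$ and $w=k$. The resulting section is a map of spectra with $C_p$-action
$$\Sigma^\infty E^{a+1}_+\rightarrow S^{2k-k\lambda}\wedge S/p^r.$$
After multiplication by a unit, it restricts to $\iota$ at a point. Let $\psi$ be its restriction to $\Sigma^\infty E^a_+$. The inclusion $E^a\rightarrow E^{a+1}$ is nullhomotopic. So the underlying map of $\psi$ is $\iota\circ c$, where $c:\Sigma^\infty E^a_+\rightarrow S^0$ is the collapse.

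Let $t:\Sigma^\infty L^a_+\rightarrow\Sigma^\infty E^a_+$ be the transfer. Naturality with respect to $\psi$ and to $c$ gives
$$(t_k\wedge 1)\circ\psi_{hC_p}=\psi\circ t=\iota\circ c\circ t=\iota\circ t_0|_{L^a}.$$
Hence $\phi=\psi_{hC_p}\circ g':\Sigma^\infty Y\rightarrow N_k\wedge S/p^r$ satisfies $(t_k\wedge 1)\circ\phi=\iota\circ g$.

As $p$ is odd, $p^r$ annihilates the identity of $S/p^r$. So there is a map $\mu:S/p^r\wedge S/p^r\rightarrow S/p^r$ with $\mu\circ(\iota\wedge 1)=1$. As $p^ry=0$, there is a class $\tilde y\in\pi_{n+1}(\Sigma^\infty Y\wedge S/p^r)$ whose Bockstein is $y$. Put
$$\tilde z=(1\wedge\mu)\circ(\phi\wedge 1)\circ\tilde y\in\pi_{n+1}(N_k\wedge S/p^r).$$
Then
$$(t_k\wedge 1)\circ\tilde z=\mu\circ(\iota g\wedge 1)\circ\tilde y=(g\wedge 1)\circ\tilde y.$$
Taking Bocksteins, we find that $t_k$ sends the Bockstein of $\tilde z$ to $g\circ y$.
\end{proof}

\subsection{The actions on homotopy spheres}
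It remains to turn twisted transfers into actions. Theorem \ref{KQW} does this when the fixed set has dimension at least $3$. In smaller dimensions we use the classical method of changing the smooth structure on the orbit space of the free part.

\begin{Proposition}\label{realise}
Let $k\geq p$ and $2k-1\leq n\leq 4k-2$, and let $x\in\pi_n(S^0)$ be in the image of $(t_k)_*$. Then every $\Sigma\in\Theta_n$ with $PT_p(\Sigma)=[x]$ admits a smooth $C_p$-action whose fixed set has dimension $n-2k$. For $n=2k-1$, this means that the action is free.
\end{Proposition}
\begin{proof}
Put $d=n-2k$, and choose $z\in\pi_n(N_k)=\pi_d(L_{-2k}^\infty)$ with $t_k\circ z=x$. In genuine equivariant spectra, the Adams isomorphism \cite{LMS86} factors the transfer as
$$(S^{-k\lambda})_{hC_p}\rightarrow(S^{-k\lambda})^{C_p}\rightarrow S^{-2k}.$$
So $z$ determines an equivariant stable map $f:S^{d+k\lambda}\rightarrow S^0$ with underlying map $x$. If $d\geq 3$, then $4<2d<n-1$, and Theorem \ref{KQW} applies. Suppose from now on that $-1\leq d\leq 2$.

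\textbf{Step 1.} We show that $f$ vanishes on $S^d\subset S^{d+k\lambda}$. This restriction is determined by the image of $z$ under the collapse $L^\infty_{-2k}\rightarrow\Sigma^\infty L_+$, so it suffices to show that this image is zero.

For $d=-1$ and $d=2$, the group $\pi_d(\Sigma^\infty L_+)$ is zero. For $d=0$ it is torsion-free, whereas $\pi_0(L^\infty_{-2k})$ is finite. For $d=1$ it is $\Z/p$, detected by a generator $\epsilon\in\HH^1(L;\F)$. Now
$$\HH^*(L^\infty_{-2k};\F)=\chi^{-k}\,\F[\chi]\otimes E(\epsilon),\qquad |\chi|=2,$$
and $k\geq p$, so in this module $\epsilon=P^1(\epsilon\chi^{1-p})$. Hence $\epsilon$ vanishes on the spherical class $z$.

\textbf{Step 2.} Consider the linear action on
$$S^n=\widetilde M\cup\big(D(k\lambda)\times S^d\big),\qquad\widetilde M=S(k\lambda)\times D^{d+1},$$
and let $M=\widetilde M/C_p$. When $d=-1$, the second piece is empty and $M/\partial M$ means $M_+$. By Step 1, $f$ factors through the cofibre $\Sigma^{d+1}S(k\lambda)_+=\widetilde M/\partial\widetilde M$. The action on $\widetilde M$ is free, so this factorisation comes from a stable map $M/\partial M\rightarrow S^0$ (\cite{LMS86}, II.8). If $d=-1$, we subtract a constant to give it degree zero. Its adjoint is a map
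$$\bar f:M/\partial M\rightarrow\Omega_0^\infty S^0\simeq SG_{(p)}$$
whose pullback along $S^n\rightarrow M/\partial M$ is $x$.

We now use Sullivan's splitting $SG_{(p)}\simeq J\times\mathrm{cok}\,J$ (\cite{MM79}, Chapter 5). The homotopy of the first factor is the image of the $J$-homomorphism. The second factor maps trivially to $(G/PL)_{(p)}$, so it lifts to $SPL_{(p)}$. Projecting to this factor, lifting, and mapping on to $(PL/O)_{(p)}$ gives a map
$$\sigma:SG_{(p)}\rightarrow(PL/O)_{(p)}.$$
With a suitable sign in the identification $\pi_n(PL/O)=\Theta_n$, we have $PT_p(\sigma_*x)=[x]$. The space $(PL/O)_{(p)}$ is a factor of $PL/O$, because the homotopy groups of the latter are finite.

By smoothing theory \cite{HM74}, $\sigma\circ\bar f$ defines a smooth structure $M'$ on $M$ that is standard near the boundary. Glue the $p$-fold cover of $M'$ to $D(k\lambda)\times S^d$. By naturality of smoothing theory, the result is the homotopy sphere $\Sigma'=\sigma_*x$. It has a smooth $C_p$-action with fixed set $S^d$.

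\textbf{Step 3.} The difference $\Sigma-\Sigma'$ lies in the kernel of $PT_p$, which is contained in $bP_{n+1}+p\Theta_n$. Connected sum along a free orbit adds any element of $p\Theta_n$ without changing the fixed set. If $n\not\equiv 3\bmod 4$, then $bP_{n+1}$ has order at most $2$, and we are done.

Let $n\equiv 3\bmod 4$. The transfer $L^s_{n+1}(C_p)\rightarrow L_{n+1}(1)$ of surgery obstruction groups is surjective (\cite{Wal99}, Section 13A). For $\theta\in L^s_{n+1}(C_p)$, Wall's realisation theorem gives a normal cobordism, relative to the boundary and with obstruction $\theta$, from $M'$ to a homotopy equivalent manifold $M''$. Pass to $p$-fold covers and glue in $D(k\lambda)\times S^d$. This shows that replacing $M'$ by $M''$ changes $\Sigma'$ by the image in $bP_{n+1}$ of the transfer of $\theta$. So every element of $bP_{n+1}$ can be added as well.
\end{proof}
\noindent
In both proofs below we have $2p^v\leq n+1$ with $v\geq 1$, and we let $k$ be the largest multiple of $p^v$ with $2k\leq n+1$. Then $k\geq p$ and $n+1<2k+2p^v\leq 4k$. So $k$ satisfies the numerical hypotheses of Proposition \ref{realise}.

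\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma$ have order $p$. The image of $J$ is a direct summand of $\pi_n(S^0)$, so $PT_p(\Sigma)=[x]$ for some $x$ with $px=0$. Extend $x$ to a stable map $g$ on the Moore space $Y=S^n\cup_pe^{n+1}$, and let $y$ be the inclusion of the bottom cell. Then $py=0$, and the upper bound on $n$ says that $\dim Y\leq D(v-1)+1$. By Theorem \ref{twisted} with $i=v-1$ and $r=1$, the class $x$ is in the image of $(t_k)_*$. Proposition \ref{realise} gives the action. If $2p^v$ divides $n+1$, then $n=2k-1$ and the action is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
If $x=0$, then $\Sigma\in bP_{n+1}+p\Theta_n$. Every nonzero element of $bP_{n+1}$ is a Brieskorn sphere \cite{Bri66}, and so has an effective circle action. Restrict this action, or a linear one, to $C_p$, and take a connected sum along a free orbit.

Suppose that $x\neq 0$. Then $g\neq 0$, so $\dim Y\geq 2p-3$. Let $v$ be the largest integer with $2p^v\leq n+1$. Since $2c_p\,p<2p-3$, we have
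$$p^{r-1}(2p-3)\leq p^{r-1}\dim Y\leq c_p\,n<2c_p\,p^{v+1}<(2p-3)p^v.$$
It follows that $r\leq v$, and that $\dim Y<2c_p\,p^{v-r+2}=D(v-r)$. Apply Theorem \ref{twisted} with $i=v-r$, and then Proposition \ref{realise}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{products}]
The case $x=0$ was treated above. So we may assume that the degree $n$ of $x$ is at least $2(2p-3)\geq 14$. Up to sign, write each summand as $\alpha\beta$ with $\alpha$ of degree $b\leq n/2$.

If $p\beta=0$, take $Y=S^b$, $g=\alpha$ and $y=\beta$. If $p\alpha=0$, take $Y=S^b\cup_pe^{b+1}$, let $g$ extend $\alpha$, and let $y$ be $\beta$ on the bottom cell. In both cases $py=0$. The wedge of these complexes has dimension at most $n/2+1$. This is at most $c_p\,n$, because $c_p>3/5$ for $p\geq 5$. Now apply Theorem \ref{criterion} with $r=1$.
\end{proof}

\noindent
\textbf{Example.} Theorem \ref{criterion} also shows how early in a periodic family the actions begin. Let $p\geq 7$. The Smith--Toda complex $V(2)$ has dimension $\ell=2p^2+2p-1$ and a self-map $v_3$ of degree $b=2p^3-2$. The element $\gamma_t$ has degree $n=tb-\ell$, and factors as
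$$S^n\xrightarrow{\ y\ }\Sigma^{b-\ell}V(2)\xrightarrow{\ g\ }S^0.$$
Here $y$ is $v_3^{t-1}$ on the bottom cell, so $py=0$, and $g$ is $v_3$ followed by the projection to the top cell. Since $\ell<b/4$, the Freudenthal theorem shows that the middle term is the suspension spectrum of a connected complex of dimension $b$. For $t\geq 2$ we have $n>7b/4$, and so $b\leq c_p\,n$. Hence every homotopy sphere with invariant $[\gamma_t]$, $t\geq 2$, admits a nontrivial smooth $C_p$-action. Theorem G of \cite{KQW26} gives this for all sufficiently large $t$.

\end{document}
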